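\documentclass[12pt]{amsart}
\usepackage{amsfonts, amssymb}
\usepackage{fullpage}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newcommand{\FF}{{\mathbb F}}
\newcommand{\GG}{{\mathbb G}}
\newcommand{\ZZ}{{\mathbb Z}}
\renewcommand{\AA}{{\mathbb A}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\mm}{{\mathfrak m}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ovl}{\overline}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\tr}{tr}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{ex}[equation]{Example}

\title[Cocharacter-closed orbits and quotient varieties]
{Cocharacter-closed orbits and quotient varieties over imperfect fields}
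\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $k$ be a field of characteristic $p$ with $[k:k^p]\le p$, for instance a local or global function field, and let $k_s$ be its separable closure. For an action of a reductive group on a smooth affine variety whose quotient map is tame, we prove that the cocharacter-closed orbits over $k_s$ correspond bijectively to the $k_s$-points of the quotient, and we deduce a form of Kempf's rationality theorem over $k$. If the generic stabilizers are finite, then $k$ may be arbitrary. The conjugation action of a simply connected group is tame for every $p$. This leads to a classification of the cocharacter-closed conjugacy classes of all connected reductive groups over $k_s$, with no restriction on the characteristic. The fibre through the identity gives Gille's theorem on unipotent elements.
\end{abstract}

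\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\label{sec:intro}

Let $G$ be a connected reductive group acting on an affine variety $V$. Over an algebraically closed field, geometric invariant theory describes the closed orbits in two ways. They are the orbits that cannot be left by taking a limit along a cocharacter, and they are the points of the quotient $V/\!/G$. The theory is useful because the two descriptions agree. For example, a vector in a $G$-module can be contracted to $0$ by a cocharacter exactly when all invariants of positive degree vanish on it. Kempf \cite{kempf} showed that over a perfect field the cocharacter can be chosen to be rational.

Bate, Herpel, Martin and R\"ohrle \cite{BHMR} carried the first description over to an arbitrary field $k$. An orbit $G(k)\cdot v$ is called \emph{cocharacter-closed} if it contains every limit $\lim_{a\to 0}\lambda(a)\cdot v$ with $\lambda$ a $k$-defined cocharacter of $G$. They proved that, by taking such limits, one reaches exactly one cocharacter-closed orbit from any given orbit. For $\GL_n$ acting on matrices they also obtained the second description: cocharacter-closed orbits correspond to characteristic polynomials \cite[Ex.~10.7]{BHMR}.

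This paper is about the second description for other actions. Galois cohomology prevents invariants from separating rational orbits even over $\mathbb R$, so the question should be asked over the separable closure $k_s$. \emph{Are the cocharacter-closed $G(k_s)$-orbits in $V(k_s)$ the same as the $k_s$-points of the quotient?} For perfect $k$ this is the classical theory. For imperfect $k$ the answer can be no: there can be vectors in the nullcone that no $k_s$-defined cocharacter contracts \cite[Ex.~7.6(ii)]{BHMR}. Moreover, the Zariski-closed orbit over a $k_s$-point of the quotient may have no $k_s$-points at all, so it is not clear which orbit should represent that point.

We show that the answer is yes when two integers attached to the quotient map are prime to the characteristic. From now on $k$ has characteristic $p>0$.

\begin{defn}
\label{defn:tame}
Let $V$ and $Q$ be smooth geometrically irreducible affine $k$-varieties, let $G$ act on $V$ over $k$, and let $\pi\colon V\to Q$ be a $G$-invariant $k$-morphism.

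(a) We call $\pi$ \emph{generically tame} if $Q$ has a dense open subset $Q^\circ$ with the following property: for each $q\in Q^\circ(\ovl k)$, the $\ovl k$-points above $q$ form a single orbit $G\cdot v$, this orbit is separable, and the order of $G_v/G_v^0$ is prime to $p$.

(b) We call a point $q\in Q(\ovl k)$ \emph{tame} if the $\ovl k$-scheme $\pi^{-1}(q)$ has an irreducible component of dimension $\dim V-\dim Q$ whose multiplicity is prime to $p$.
\end{defn}

Condition (a) concerns only the generic orbits. Condition (b) holds as soon as $\pi$ is smooth at one point of the fibre, so it holds for all $q$ if $\pi$ has a section. Here is our first main result.

\begin{thm}
\label{thm:main}
Let $\pi\colon V\to Q$ be generically tame. Suppose that
\begin{itemize}
\item[(A)] $[k:k^p]\le p$, or
\item[(B)] the stabilizers of the points above $Q^\circ$ are finite.
\end{itemize}
Then above each tame point $q\in Q(k_s)$ there is exactly one cocharacter-closed $G(k_s)$-orbit in $V(k_s)$. In particular, if all points of $Q$ are tame, then $\pi$ induces a bijection from the set of cocharacter-closed $G(k_s)$-orbits in $V(k_s)$ to $Q(k_s)$.
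\end{thm}

Hypothesis (A) covers all local and global fields of characteristic $p$. Nothing is assumed about the stabilizers of the points above $q$, and the orbit provided by the theorem need not be geometrically closed. As a consequence we get a form of Kempf's theorem over $k$ itself.

\begin{thm}
\label{thm:kempf}
Keep the hypotheses of Theorem~\ref{thm:main}. Let $v\in V(k)$ with $\pi(v)$ tame. Let $S$ be a closed $G$-stable $k$-defined subvariety of $V$ which has a $k_s$-point above $\pi(v)$. Then there is a $k$-defined cocharacter $\lambda$ of $G$ such that $\lim_{a\to 0}\lambda(a)\cdot v$ exists and belongs to $S$.
\end{thm}

The main application is to the action of $G$ on itself by conjugation. Over function fields, the cocharacter-closed classes take the place of the semisimple classes in the coarse geometric expansion of the trace formula (cf.\ \cite{LL}). We determine them for every $G$ and every $p$.

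\begin{thm}
\label{thm:conj}
Suppose $[k:k^p]\le p$. Let $G$ be a connected reductive $k$-group with maximal $k$-torus $T$ and Weyl group $W$.
\begin{itemize}
\item[(i)] If the derived group of $G$ is simply connected, then the Steinberg map $G\to T/W$ induces a bijection from the set of cocharacter-closed conjugacy classes of $G(k_s)$ to $(T/W)(k_s)$.
\item[(ii)] For arbitrary $G$, the class of $x\in G(k)$ is cocharacter-closed over $k$ if and only if $x$ lies in a Levi subgroup $L$ of $G_{k_s}$ with the following property. The adjoint group of $L$ is a (possibly empty) product $\prod_i\PGL_{n_i}$ with each $n_i>1$ a power of $p$, and the image of $x$ in $\PGL_{n_i}(k_s)$ is represented by a matrix over $k_s$ with characteristic polynomial $X^{n_i}-a_i$, where $a_i\notin k_s^p$.
\end{itemize}
\end{thm}

Thus over these fields all the inseparability in closed conjugacy classes comes from the companion matrices in general linear groups. This is so even for $E_8$ in characteristic $2$, $3$ or $5$. In particular, if $G$ has a simple factor which is not of type $A_{n-1}$ with $n$ a power of $p$, then every element of $G(k_s)$ lies in a proper $k_s$-defined parabolic subgroup. For unipotent classes the classification takes the following form.

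\begin{cor}
\label{cor:unip}
Suppose $[k:k^p]\le p$. Let $G$ be semisimple, with simply connected cover $G_{\rm sc}$. Then each coset of the image of $G_{\rm sc}(k_s)$ in $G(k_s)$ contains exactly one cocharacter-closed unipotent class.
\end{cor}

The closest earlier work is that of Gille \cite{gille}, who settled conjectures of Tits over the fields with $[k:k^p]\le p$. Using Bruhat--Tits theory, he proved that if $G$ is semisimple and simply connected, then every unipotent subgroup of $G(k)$ lies in the unipotent radical of a $k$-defined parabolic subgroup. He also described the anisotropic automorphisms of order $p$. For a single element, his first theorem is the case $V=G$, $S=\{1\}$ of Theorem~\ref{thm:kempf}. Our proof does not use his work, and it does not treat general unipotent subgroups. For $\GL_n$, Theorem~\ref{thm:conj} is linear algebra and holds over any field; see \cite[Sec.~10]{BHMR}, and \cite{HHH} for the related Jordan decompositions.

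We do not obtain a quotient for arbitrary actions, nor do we address the question on optimal cocharacters raised in \cite{BHMR}. The examples in Section~\ref{sec:ex} show that Theorem~\ref{thm:main} fails without the separability of generic orbits, without either of the two conditions of primality to $p$, or without (A) and (B). Theorem~\ref{thm:conj}(i) fails for $G_2$ when $[k:k^2]=4$.

\smallskip
The proof of Theorem~\ref{thm:main} runs as follows. Given two points $v,w$ in one fibre, we approximate them by points $v_n,w_n$ lying in common generic fibres. Under (A) this can be done over the field $\ovl k((\eps))$, which becomes a \emph{separable} extension of $k_s$ when $k_s$ is embedded by Taylor expansion. Over this field connected reductive groups have no non-trivial torsors, so $v_n$ and $w_n$ are conjugate after a bounded tame extension. The Cartan decomposition then shows that the orbits of $v$ and $w$ have a common limit along cocharacters, and separability brings this conclusion down to $k_s$.

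\smallskip
Section~\ref{sec:prelims} collects the results we quote. The Laurent series fields are set up in Section~\ref{sec:test}, and the passage to the limit is carried out in Section~\ref{sec:sep}. Theorems~\ref{thm:main} and~\ref{thm:kempf} are proved in Section~\ref{sec:tame} and applied to $G$-modules in Section~\ref{sec:linear}. Section~\ref{sec:conj} contains the proofs of Theorem~\ref{thm:conj} and Corollary~\ref{cor:unip}. The counterexamples are in Section~\ref{sec:ex}.

\section{Preliminaries}
\label{sec:prelims}

\subsection{Notation}
We fix an algebraic closure $\ovl k\supseteq k_s$ of $k$. Recall that $[k_s:k_s^p]=[k:k^p]$. Throughout, $G$ is a connected reductive $k$-group and $Y_k(G)$ is its set of $k$-defined cocharacters. For $\lambda\in Y_k(G)$ we write $P_\lambda$ for the parabolic subgroup of those $g$ for which $\lim_{a\to0}\lambda(a)g\lambda(a)^{-1}$ exists; the limit lies in the Levi subgroup $L_\lambda=C_G(\lambda)$. Every $k$-defined parabolic subgroup is of this form, and by a \emph{Levi subgroup of $G$} we mean a group $L_\lambda$. An orbit is \emph{separable} if its scheme-theoretic stabilizers are smooth. Any affine $G$-variety over $k$ has a closed equivariant $k$-embedding in a $G$-module \cite[Lem.~1.1]{kempf}.

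\subsection{Cocharacter-closed orbits}
Let $V$ be an affine $G$-variety over $k$. The first statement combines Theorems 4.3 and 5.4(ii) of \cite{BHMR}.

\begin{thm}
\label{thm:BHMR}
Let $v\in V(k)$.
\begin{itemize}
\item[(i)] There is a unique cocharacter-closed $G(k)$-orbit $\OO(v)$ containing a limit of $v$ along some $\lambda\in Y_k(G)$.
\item[(ii)] If $u$ is a limit of a point of $G(k)\cdot v$ along some $\lambda\in Y_k(G)$, then $\OO(u)=\OO(v)$.
\item[(iii)] Let $L$ be the centralizer of a $k$-split torus of $G$ which fixes $v$. Then $G(k)\cdot v$ is cocharacter-closed if and only if $L(k)\cdot v$ is.
\end{itemize}
\end{thm}

Note that $\OO(v)$ consists of $k$-points and lies in every closed $G$-stable subset containing $v$. The next result goes back to Hesselink \cite{hesselink}; see \cite[Cor.~4.9]{BMRT}.

\begin{thm}
\label{thm:descent}
Let $v\in V(k)$ and let $S$ be a closed $G$-stable $k$-defined subvariety of $V$. If $v$ has a limit in $S$ along a $k_s$-defined cocharacter, then it has a limit in $S$ along a $k$-defined cocharacter.
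\end{thm}

\subsection{Laurent series}
\label{ssec:laurent}
Let $E$ be a field, $R=E[[\eps]]$ and $K=E((\eps))$. We use the following classical results.
\begin{itemize}
\item[(L1)] (Cartan decomposition \cite[4.4.3]{BT}.) If $H$ is a split reductive $R$-group with split maximal torus $T$, then every element of $H(K)$ lies in $H(R)\lambda(\eps)H(R)$ for some cocharacter $\lambda$ of $T$.
\item[(L2)] (Greenberg \cite{greenberg}.) An $R$-scheme of finite type which has a point over $R/\eps^nR$ for every $n$ has a point over $R$.
\item[(L3)] If $E$ is algebraically closed, then every torsor over $K$ under a connected reductive $K$-group is trivial. Indeed, $K$ is a $C_1$ field \cite{lang}, so Steinberg's theorem \cite[Thm.~1.9]{steinberg}, as extended to imperfect fields in \cite[8.6]{BS}, applies.
\item[(L4)] (Implicit function theorem.) If $X$ is a smooth irreducible $K$-variety and $U\subseteq X$ is a non-empty open subset, then $U(K)$ is $\eps$-adically dense in $X(K)$.
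\end{itemize}

\section{Test fields}
\label{sec:test}

In this section $k$ is separably closed.

\begin{defn}
A \emph{test field} for $k$ is a field $K=E((\eps))$, with $E$ separably closed, together with an embedding of $k$ in $R=E[[\eps]]$ which makes $K$ a separable extension of $k$.
\end{defn}

The field $k((\eps))$ is always a test field. Hypothesis (A) enters our argument only through the following lemma.

\begin{lem}
\label{lem:taylor}
If $[k:k^p]\le p$, then $k$ has a test field with $E=\ovl k$.
\end{lem}

\begin{proof}
If $k$ is perfect, take $k((\eps))$. Otherwise choose $t\in k\setminus k^p$, so that $k^{1/p}=k(t^{1/p})$. The element $t$ is transcendental over $\FF_p$, and $k/\FF_p(t)$ is separable by Mac Lane's criterion, hence formally smooth \cite[Thm.~26.9]{matsumura}. Make $\ovl k[[\eps]]$ an $\FF_p(t)$-algebra by $t\mapsto t+\eps$. Lifting the inclusion $k\to\ovl k$ through successive powers of $\eps$, we get an embedding $k\to\ovl k[[\eps]]$ with $t\mapsto t+\eps$. Since $t+\eps$ is not a $p$th power in $K=\ovl k((\eps))$, the ring $K\otimes_kk^{1/p}$ is a field. So $K/k$ is separable.
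\end{proof}

\begin{lem}
\label{lem:points}
Let $K$ be a test field for $k$. If a $k$-scheme $Z$ of finite type has a $K$-point, then it has a $k$-point.
\end{lem}

\begin{proof}
Let $z\in Z$ be the image of a $K$-point. Its residue field embeds in $K$, so is separable over $k$. Hence the closure of $z$ is geometrically reduced, and it has $k$-points because $k=k_s$.
\end{proof}

For $N$ prime to $p$, put $K_N=E((\eps^{1/N}))$. This is again a test field, with the same residue field. Let $N(m)$ denote the largest divisor of $m!$ which is prime to $p$.

\begin{lem}
\label{lem:tameext}
Let $K$ be a test field. A finite $K$-scheme whose degree is prime to $p$ and at most $m$ has a point over $K_{N(m)}$.
\end{lem}

\begin{proof}
One of its residue fields $K'$ has degree $n\le m$ prime to $p$ over $K$. The residue extension of $K'/K$ is purely inseparable of degree dividing $n$, hence trivial. So $K'/K$ is totally and tamely ramified. All units of $R$ are $n$th powers, so $K'\cong K_n$.
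\end{proof}

\section{Limits of conjugate points}
\label{sec:sep}

We keep $k$ separably closed. Here $V$ is any affine $G$-variety over $k$.

The use of the Cartan decomposition in the next proof goes back to Mumford \cite[Ch.~2, \S1]{mumford}; see also \cite{AHH}. For separation results of this kind over locally compact fields, see \cite{bremigan}, \cite{parreau} and \cite{shram}. Test fields are not locally compact, and Greenberg's theorem takes the place of compactness.

\begin{prop}
\label{prop:sep}
Let $v,w\in V(k)$ and let $K$ be a test field for $k$. Suppose there are sequences $v_n\to v$ and $w_n\to w$ in $V(K)$ with $w_n\in G(K)\cdot v_n$ for all $n$. Then $\OO(v)=\OO(w)$.
\end{prop}

\begin{proof}
We may assume that $V$ is a $G$-module, and that $v_n,w_n\in V(R)$ for all $n$. Let $T$ be a maximal $k$-torus of $G$; it is split. For a weight $\chi$ of $T$ on $V$, write $u_\chi$ for the $\chi$-component of a vector $u$. By (L1) there are $g_n,h_n\in G(R)$ and $\lambda_n\in Y_k(T)$ with $h_n\cdot w_n=\lambda_n(\eps)g_n\cdot v_n$. That is,
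\begin{equation}
\label{eq:weights}
(h_n\cdot w_n)_\chi=\eps^{\langle\chi,\lambda_n\rangle}(g_n\cdot v_n)_\chi\quad\text{for all weights }\chi .
\end{equation}
After passing to a subsequence, we can divide the weights into three sets $X_+$, $X_-$ and $X_0$, on which $\langle\chi,\lambda_n\rangle$ tends to $+\infty$, tends to $-\infty$, and is constant, respectively. For a fixed large $j$, the cocharacter $\lambda=\lambda_j-\lambda_1$ is positive on $X_+$, negative on $X_-$ and zero on $X_0$.

Consider the following equations for $(g,h)\in G\times G$:
\begin{equation}
\label{eq:system}
\begin{aligned}
(h\cdot w)_\chi&=0 &&(\chi\in X_+),\\
(g\cdot v)_\chi&=0 &&(\chi\in X_-),\\
(h\cdot w)_\chi&=\eps^{\langle\chi,\lambda_1\rangle}(g\cdot v)_\chi &&(\chi\in X_0).
\end{aligned}
\end{equation}
After clearing denominators, they define an $R$-scheme of finite type. The vectors $g_n\cdot v_n$ and $h_n\cdot w_n$ lie in $V(R)$, while $g_n\cdot(v_n-v)$ and $h_n\cdot(w_n-w)$ tend to $0$. So \eqref{eq:weights} shows that $(g_n,h_n)$ satisfies \eqref{eq:system} modulo any given power of $\eps$ once $n$ is large. By (L2) there is an exact solution $(g,h)\in G(R)\times G(R)$.

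Let $Z\subseteq G\times G$ be the closed $k$-subscheme defined by \eqref{eq:system} with the factors $\eps^{\langle\chi,\lambda_1\rangle}$ omitted. Then $(\lambda_1(\eps)g,h)\in Z(K)$. By Lemma~\ref{lem:points} there is a point $(g',h')\in Z(k)$. The equations of $Z$ say precisely that the two limits
\[
\lim_{a\to0}\lambda(a)\cdot(g'\cdot v)\qquad\text{and}\qquad\lim_{a\to0}\lambda(a)^{-1}\cdot(h'\cdot w)
\]
exist and are equal. The result follows from Theorem~\ref{thm:BHMR}(ii).
\end{proof}

\section{Tame quotients}
\label{sec:tame}

Let $\pi\colon V\to Q$ be as in Definition~\ref{defn:tame}. To apply Proposition~\ref{prop:sep} we need to lift convergent sequences from $Q$ to $V$, and to conjugate points in generic fibres. The two parts of the definition provide these two steps.

\begin{lem}
\label{lem:lift}
Suppose $k=k_s$ and let $q\in Q(k)$ be tame. Then there are $w\in V(k)$ above $q$ and an integer $N$ prime to $p$ with the following property. If $K$ is a test field and $q_n\to q$ in $Q(K)$, then for large $n$ there are $w_n\in V(K_N)$ with $\pi(w_n)=q_n$ and $w_n\to w$.
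\end{lem}

\begin{proof}
Let $F$ be the $k$-scheme $\pi^{-1}(q)$, and set $d=\dim V-\dim Q$. The map $F_{\ovl k}\to F$ is a homeomorphism. Choose a $d$-dimensional component of $F_{\ovl k}$ whose multiplicity $m$ is prime to $p$, and let $Y\subseteq F$ be its image, with the reduced structure. Then $m$ is the multiplicity of $Y$ in $F$ times the multiplicity of $(Y_{\ovl k})_{\rm red}$ in $Y_{\ovl k}$. The second factor is a power of $p$, so it is $1$. Hence $Y$ is generically smooth over $k$ and has multiplicity $m$ in $F$.

Let $I$ be the ideal sheaf of $Y$ in $F$. As $Y(k)$ is dense in $Y$, we can choose a smooth point $w\in Y(k)$ which lies on no other component of $F$ and at which all the $\OO_Y$-modules $I^j/I^{j+1}$ are free. Their ranks add up to $m$. Choose $\rho_1,\dots,\rho_d\in k[V]$ which restrict to a regular system of parameters of $Y$ at $w$. They form a regular sequence on each non-zero $(I^j/I^{j+1})_w$, so $\OO_{F,w}/(\rho_1,\dots,\rho_d)$ has length $m$.

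Now $(\pi,\rho)\colon V\to Q\times\AA^d$ is a morphism between smooth varieties of the same dimension, and $w$ is an isolated point of length $m$ in its fibre. Let $A$ and $B$ be the completed local rings at $(q,0)$ and at $w$. Then $B$ is finite over $A$, and it is flat because both rings are regular. So $B$ is free of rank $m$ over $A$, and $\mm_B^m\subseteq\mm_AB$.

For large $n$, the point $(q_n,0)$ defines a $k$-homomorphism $A\to R$ sending $\mm_A$ into $\eps^{c_n}R$, where $c_n\to\infty$. The $K$-algebra $B\otimes_AK$ has dimension $m$. By Lemma~\ref{lem:tameext}, $A\to R$ extends to a homomorphism $B\to K_N$ with $N=N(m)$. This gives a point $w_n\in V(K_N)$ above $q_n$. The image of $B$ is integral over $R$, so every element of $\mm_B$ is sent to an element of $\eps$-adic valuation at least $c_n/m$. Hence $w_n\to w$.
\end{proof}

\begin{lem}
\label{lem:generic}
Suppose $k=k_s$ and $\pi$ is generically tame. Let $K$ be a test field, and assume that its residue field is algebraically closed or that {\rm(B)} holds. Then there is an integer $N$ prime to $p$ such that any two points of $V(K)$ above the same point of $Q^\circ(K)$ are $G(K_N)$-conjugate.
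\end{lem}

\begin{proof}
The stabilizers form a family of finite type over $V$, so their numbers of geometric components are bounded by some $m$. The conditions in Definition~\ref{defn:tame}(a) and in (B) are constructible, so they also hold for points with values in $\ovl K$.

Let $u,u'\in V(K)$ lie above the same point of $Q^\circ(K)$. The stabilizer $H$ of $u$ is a smooth $K$-group. The orbit of $u$ is closed in $V$, hence affine, so $H^0$ is reductive \cite{richardson}. The transporter $P=\{g\mid g\cdot u=u'\}$ is non-empty, so it is an $H$-torsor. The quotient $P/H^0$ is a finite \'etale $K$-scheme whose degree is prime to $p$ and at most $m$. By Lemma~\ref{lem:tameext} it has a point over $K_N$, with $N=N(m)$. The fibre of $P$ over this point is an $H^0$-torsor over $K_N$. In the first case it is trivial by (L3), and in the second case $H^0=1$. So $P(K_N)\neq\emptyset$.
\end{proof}

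\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume $k=k_s$. Let $w$ and $N$ be as in Lemma~\ref{lem:lift}. Then $\OO(w)$ is a cocharacter-closed orbit in $V(k)$ above $q$. It remains to show that $\OO(v)=\OO(w)$ for every $v\in V(k)$ above $q$.

In case (A) let $K$ be the test field of Lemma~\ref{lem:taylor}, and in case (B) let $K=k((\eps))$. By (L4) there is a sequence $v_n\to v$ in $V(K)$ with $\pi(v_n)\in Q^\circ(K)$. Since $\pi(v_n)\to q$, Lemma~\ref{lem:lift} gives a sequence $w_n\to w$ in $V(K_N)$ with $\pi(w_n)=\pi(v_n)$. Apply Lemma~\ref{lem:generic} to the test field $K_N$. It gives an integer $N'$, independent of $n$, such that $v_n$ and $w_n$ are conjugate over the test field $K_{NN'}$. Proposition~\ref{prop:sep} now yields $\OO(v)=\OO(w)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kempf}]
Let $u\in S(k_s)$ lie above $\pi(v)$. Over $k_s$ we have $\OO(v)=\OO(u)\subseteq S$ by Theorem~\ref{thm:main}. So $v$ has a limit in $S$ along a $k_s$-defined cocharacter, by Theorem~\ref{thm:BHMR}(i). Now apply Theorem~\ref{thm:descent}.
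\end{proof}

\section{Linear actions}
\label{sec:linear}

Let $V$ be a $k$-defined $G$-module such that $k[V]^G$ is a polynomial ring on homogeneous generators $f_1,\dots,f_r$ of degrees $d_1,\dots,d_r$, where $r\ge1$. Put $\pi=(f_1,\dots,f_r)\colon V\to\AA^r$. In this setting the condition on the fibres is often easy to check.

\begin{lem}
\label{lem:criteria}
All points of $\AA^r$ are tame in each of the following cases:
\begin{itemize}
\item[(i)] $\pi$ has a section;
\item[(ii)] $\pi^{-1}(0)$ has codimension $r$, and $p$ does not divide $d_1\cdots d_r$;
\item[(iii)] $G$ is semisimple and $r=1$.
\end{itemize}
\end{lem}

\begin{proof}
We work over $\ovl k$. In (i), $\pi$ is smooth along the section. In (ii), the homogenized equations $f_i=c_i$ define a projective complete intersection with no component at infinity. It has degree $d_1\cdots d_r$, so some component has multiplicity prime to $p$. In (iii), each irreducible factor of $f_1-c$ is invariant, since $G$ is connected and has no non-trivial characters. Such a factor is therefore a polynomial in $f_1$, so $f_1-c$ is irreducible.
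\end{proof}

We now recover Hilbert's description of the nullcone over $k$, together with a quantitative form of it over local fields.

\begin{cor}
\label{cor:linear}
Suppose that $\pi$ is generically tame, that $0\in\AA^r$ is tame, and that {\rm(A)} or {\rm(B)} holds.
\begin{itemize}
\item[(i)] A vector $v\in V(k)$ has limit $0$ along a $k$-defined cocharacter if and only if $f_i(v)=0$ for all $i$.
\item[(ii)] Suppose $k$ is a local field, and fix a norm on $V(k)$. There is a constant $C$ such that
\[
\inf_{g\in G(k)}\|g\cdot v\|\le C\max_i|f_i(v)|^{1/d_i}\quad\text{for all }v\in V(k).
\]
\end{itemize}
\end{cor}

\begin{proof}
Part (i) follows from Theorem~\ref{thm:kempf} with $S=\{0\}$. For (ii), denote the infimum by $\nu(v)$. Suppose there are $v_n\in V(k)$ with $\nu(v_n)>n\max_i|f_i(v_n)|^{1/d_i}$. Let $\varpi$ be a uniformizer. After scaling $v_n$ and moving it in its orbit, we may assume that $\nu(v_n)\ge|\varpi|$ and $\|v_n\|\le2$. A subsequence converges to some $v$ with $\pi(v)=0$. By continuity $\|g\cdot v\|\ge|\varpi|$ for all $g\in G(k)$, which contradicts (i).
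\end{proof}

In particular, in (ii), every rational orbit with sufficiently small invariants meets a given lattice in $V(k)$.

\section{Conjugacy classes}
\label{sec:conj}

In this section $G$ acts on itself by conjugation and $[k:k^p]\le p$. Except in the proof of Theorem~\ref{thm:conj}(ii), we assume that $k=k_s$.

\subsection{The Steinberg map}
\label{ssec:steinberg}
Suppose the derived group $G'$ of $G$ is simply connected. Let $X$ be the character group of $T$, let $\Phi$ be the root system, and let $\alpha_1,\dots,\alpha_r$ be simple roots. Let $\delta\colon G\to D=G/G'$ be the projection, and view the character group $X(G)=X(D)$ as a subgroup of $X$. We can choose $\omega_i\in X$ with $\langle\omega_i,\alpha_j^\vee\rangle$ equal to $1$ for $i=j$ and to $0$ otherwise. Then $X=X(G)\oplus\bigoplus_i\ZZ\omega_i$.

Let $f_i\in k[T]$ be the sum of the characters in the orbit $W\omega_i$. Restriction identifies $k[G]^G$ with $k[T]^W$, and this is a polynomial ring over $k[D]$ in $f_1,\dots,f_r$. (See \cite[Thm.~6.1]{steinberg} for semisimple $G$; the proof by triangularity is the same in general.) So the Steinberg map is
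\[
\pi=(\delta,f_1,\dots,f_r)\colon G\longrightarrow Q=T/W=D\times\AA^r .
\]
Two elements have the same image if and only if their semisimple parts are conjugate over $\ovl k$.

\begin{proof}[Proof of Theorem~\ref{thm:conj}(i)]
We check the hypotheses of Theorem~\ref{thm:main}. Let $Q^\circ$ be the image of the dense open set of those $t\in T$ with $C_G(t)=T$. The fibre through such a $t$ is the class of $t$. This class is separable because $t$ is semisimple \cite[9.1]{borel}, and the stabilizer is connected. So $\pi$ is generically tame.

The map $(f_1,\dots,f_r)\colon G'\to\AA^r$ has a section \cite[Thms.~1.4 and~7.9]{steinberg}, so it is smooth at some point of each fibre. The morphism $\delta$ is smooth, and its geometric fibres are the cosets $zG'$ with $z\in Z(G)^0(\ovl k)$. On such a coset $f_i(zg)=\omega_i(z)f_i(g)$. It follows that $\pi$ is smooth at some point of each geometric fibre. So all points of $Q$ are tame.
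\end{proof}

\subsection{The shape of a cocharacter-closed class}
For arbitrary $G$, call $x\in G(k)$ \emph{$G$-irreducible} if it lies in no proper $k$-defined parabolic subgroup of $G$.

\begin{lem}
\label{lem:irred}
The class of $x\in G(k)$ is cocharacter-closed if and only if $x$ is an $L$-irreducible element of some Levi subgroup $L$ of $G$.
\end{lem}

\begin{proof}
By Theorem~\ref{thm:BHMR}(iii) we may test cocharacter-closedness in any Levi subgroup containing $x$. If $x$ is $L$-irreducible, then it has limits only along central elements of $Y_k(L)$, so its class is cocharacter-closed. Conversely, let the class be cocharacter-closed and let $L$ be a minimal Levi subgroup containing $x$. If $x\in P_\lambda$ with $\lambda\in Y_k(L)$, then $x$ is $L(k)$-conjugate to an element of $L\cap L_\lambda$. By minimality, $\lambda$ is central in $L$.
\end{proof}

Theorem~\ref{thm:conj}(i) turns the search for irreducible elements into the following problem about the finite map $T\to T/W$.

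\begin{prop}
\label{prop:levi}
Suppose $G'$ is simply connected. Let $q\in Q(k)$, and suppose that $q$ does not lift to a $k$-point of $T/W_L$ for any proper Levi subgroup $L\supseteq T$, where $W_L$ is the Weyl group of $L$. Then every irreducible component of $\Phi$ is of type $A_{n-1}$ with $n$ a power of $p$.
\end{prop}

\begin{proof}
Choose $s\in T(\ovl k)$ above $q$, and let $W_s$ be its stabilizer in $W$. The map $T/W_s\to T/W$ is \'etale at the image of $s$. As $k=k_s$, this image is a $k$-point. Hence $W_s$ is not contained in $W_L$ for any proper $L$. By Steinberg's connectedness theorem \cite[Thm.~8.1]{steinberg2}, $W_s$ is generated by the reflections in the roots $\alpha$ with $\alpha(s)=1$. These roots must therefore span a subgroup of finite index in $\ZZ\Phi$. Consequently $s=zs_0$, where $z\in Z(G)^0(\ovl k)$ and $s_0\in T\cap G'$ has finite order. In particular $s_0\in T(k)$.

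Put
\[
\Lambda=\{\chi\in X\mid\chi(z)\in k\},\qquad J=\{i\mid\omega_i\notin\Lambda\}.
\]
The group $\Lambda$ contains $\ZZ\Phi$ because $z$ is central, and it contains $X(G)$ because $q$ is a $k$-point. The quotient $X/\Lambda$ is a finite $p$-group because $\ovl k/k$ is purely inseparable. Since $f_i(s)=\omega_i(z)f_i(s_0)$ and $f_i(s_0)$ both lie in $k$, we have
\begin{equation}
\label{eq:vanish}
f_i(s_0)=0\quad\text{for }i\in J.
\end{equation}

Let $L\supseteq T$ be the Levi subgroup with simple roots $\alpha_i$, $i\in J$. We claim that $q$ lifts to a $k$-point of $T/W_L$. The derived group of $L$ is simply connected, and
\[
X(L)=X(G)\oplus\bigoplus_{j\notin J}\ZZ\omega_j\subseteq\Lambda .
\]
The ring $k[T]^{W_L}$ is a polynomial ring over the group algebra of $X(L)$ in the $W_L$-orbit sums $f_i^L$ of the $\omega_i$, $i\in J$. Let $C\subseteq T/W$ be the zero set of the $f_i$ with $i\in J$, and let $C_L\subseteq T/W_L$ be the zero set of the $f_i^L$. Both are irreducible of codimension $|J|$.

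Since $W$ acts trivially on $X/\Lambda$, the ring $k[T]^{W_L}$ is graded by $X/\Lambda$. The $f_i^L$ are homogeneous and $X(L)$ lies in degree $0$. So every homogeneous element of non-zero degree vanishes on $C_L$. This applies to $f_i$ for $i\in J$. Thus the finite morphism $T/W_L\to T/W$ maps $C_L$ into $C$, and it maps $C_L$ onto $C$ by comparison of dimensions.

By \eqref{eq:vanish}, the image of $s_0$ lies in $C$. Hence some $W$-conjugate $s_1$ of $s_0$ has image in $C_L$. The element $zs_1$ lies above $q$. It satisfies $f_i^L(zs_1)=\omega_i(z)f_i^L(s_1)=0$ for $i\in J$, and $\chi(zs_1)\in k$ for $\chi\in X(L)$. So its image in $T/W_L$ is a $k$-point. This proves the claim.

By hypothesis we must have $L=G$, so no $\omega_i$ lies in $\Lambda$. Now $X/(X(G)+\ZZ\Phi)$ is the weight lattice of $\Phi$ modulo the root lattice, and it maps onto the $p$-group $X/\Lambda$. So every fundamental weight has order divisible by $p$ modulo the root lattice. In an irreducible root system not of type $A$, the highest short root is a fundamental weight (all roots count as short in the simply laced case). So only type $A$ occurs. In type $A_{n-1}$, write $n=p^em$ with $m$ prime to $p$. If $m>1$, then the fundamental weight with index $p^e$ has order $m$. Hence $m=1$.
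\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conj}(ii)]
The class of $x\in G(k)$ is cocharacter-closed over $k$ if and only if the closure of $\langle x\rangle$ is $G$-completely reducible over $k$ \cite[Thm.~9.3]{BHMR}. For $k$-defined subgroups, the latter property is unchanged by separable algebraic extensions \cite[Thm.~1.1]{BMR}. So we may assume $k=k_s$.

By Lemma~\ref{lem:irred} it is enough to show that $x\in G(k)$ is $G$-irreducible if and only if $L=G$ has the stated property. Irreducibility depends only on the image of $x$ in the adjoint group. An element of $\PGL_n(k)$ is irreducible if and only if a matrix representing it has irreducible characteristic polynomial. The monic irreducible polynomials of degree $n>1$ over $k$ are the $X^n-a$ with $n$ a power of $p$ and $a\notin k^p$. So we need only show that if $G(k)$ has a $G$-irreducible element $x$, then $\Phi$ is as in Proposition~\ref{prop:levi}.

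There is a central extension of $G$ by a torus whose derived group is simply connected. It is surjective on $k$-points, so we may assume that $G'$ is simply connected. Suppose $\pi(x)$ lifts to a $k$-point of $T/W_L$ with $L$ proper. By part (i) for $L$, there is $y\in L(k)$ above this point whose $L(k)$-class is cocharacter-closed. Its $G(k)$-class is cocharacter-closed too, by Theorem~\ref{thm:BHMR}(iii), and $\pi(y)=\pi(x)$. By part (i) for $G$, the elements $x$ and $y$ are $G(k)$-conjugate. This contradicts the irreducibility of $x$. So Proposition~\ref{prop:levi} applies to $\pi(x)$.
\end{proof}

\subsection{Unipotent classes}

\begin{proof}[Proof of Corollary~\ref{cor:unip}]
Embed the kernel $\mu$ of $G_{\rm sc}\to G$ in a torus $Z$, and let $\widetilde G=(G_{\rm sc}\times Z)/\mu$. We use the notation of Section~\ref{ssec:steinberg} for $\widetilde G$. The maps $\widetilde G\to G$ and $\delta\colon\widetilde G\to D$ have smooth kernels $Z$ and $G_{\rm sc}$, so they are surjective on $k$-points. Hence the cosets in question are indexed by $D(k)/\delta(Z(k))$.

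By Lemma~\ref{lem:irred}, a class in $\widetilde G(k)$ is cocharacter-closed if and only if its image in $G(k)$ is. So Theorem~\ref{thm:conj}(i) identifies the cocharacter-closed classes of $G(k)$ with $Q(k)/Z(k)$. The unipotent ones correspond to the $k$-points of the form $\pi(z)$ with $z\in Z(\ovl k)$. Note that $\pi$ is injective on $Z(\ovl k)$.

We claim that $\pi(z)\in Q(k)$ if and only if $\delta(z)\in D(k)$. One direction is clear. Suppose $\delta(z)\in D(k)$ and put $m_i=|W\omega_i|$, so that $f_i(z)=m_i\,\omega_i(z)$. The product of the characters in $W\omega_i$ is $W$-invariant, so it is a character of $D$. Thus $\omega_i(z)^{m_i}\in k$. If $m_i$ is prime to $p$, then $\omega_i(z)\in k$; otherwise $f_i(z)=0$. In both cases $f_i(z)\in k$, as claimed.

So the cocharacter-closed unipotent classes are indexed by $\{z\in Z(\ovl k)\mid\delta(z)\in D(k)\}/Z(k)$. The map $\delta\colon Z(\ovl k)\to D(\ovl k)$ is surjective, and its kernel is finite and hence contained in $Z(k)$. It therefore identifies this set with $D(k)/\delta(Z(k))$.
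\end{proof}

\section{Examples}
\label{sec:ex}

In each of the following examples one hypothesis of Theorem~\ref{thm:main} fails, and some fibre contains more than one cocharacter-closed orbit. In the first four, $k$ is separably closed and imperfect.

\begin{ex}[Inseparable generic orbits]
Let $\GG_m$ act on $\AA^2$ with weights $p$ and $-p$, and let $\pi(x,y)=xy$. The rational orbits above $1$ are all cocharacter-closed, and they are indexed by $k^*/(k^*)^p$.
\end{ex}

\begin{ex}[Component groups of order $p$]
\label{ex:pgl}
Let $p=2$ and let $\PGL_2$ act on $\mathfrak{pgl}_2$, as in \cite[Ex.~7.6(ii)]{BHMR}. The trace $\pi\colon\mathfrak{pgl}_2\to\AA^1$ is smooth. Its non-zero fibres are separable orbits whose stabilizer is the normalizer of a maximal torus, which has two components. For $a\notin k^2$ the matrix $\left(\begin{smallmatrix}0&1\\a&0\end{smallmatrix}\right)$ has no $k$-defined eigenline. So it gives a non-zero cocharacter-closed orbit above $0$.
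\end{ex}

\begin{ex}[A fibre of multiplicity $p$]
Let $p=2$ and let $\PGL_2$ act on itself, with $\pi=\tr^2/\det$. Then $\pi$ is generically tame, but the fibre above $0$ has multiplicity $2$. It contains the identity and the image of the matrix in Example~\ref{ex:pgl}. Both have cocharacter-closed classes.
\end{ex}

\begin{ex}[More imperfect fields]
Let $p=2$ and let $\SL_3$ act on ternary quadratic forms, with $\pi$ the half-discriminant. The non-zero fibres are separable orbits with connected stabilizer $\SO_3$, and $c\mapsto xy+cz^2$ is a section. So Theorem~\ref{thm:main} applies if $[k:k^2]\le2$. If $[k:k^2]\ge4$, choose $1,a,b$ linearly independent over $k^2$. The form $x^2+ay^2+bz^2$ lies above $0$ and is anisotropic. In every $k$-basis all three squares occur in it, so it has no limit along any non-trivial $k$-defined cocharacter.
\end{ex}

\begin{ex}[Conjugacy classes in $G_2$]
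The following kind of example is well known (cf.\ \cite{gille}). Let $k=\FF_2(a,b)$. Starting from $\FF_4(a,b)$, the Cayley--Dickson process with parameters $a$ and $b$ gives first a quaternion algebra and then an octonion division algebra. The automorphism group $G$ of the latter is simply connected of type $G_2$ and is $k$-anisotropic. Conjugation by the generator $j$ with $j^2=a$ is an involution of the quaternion algebra, and it extends to an involution $u\in G(k)$. Then $\pi(u)=\pi(1)$. Since $Y_k(G)$ is trivial, Theorem~\ref{thm:descent} shows that no $k_s$-defined cocharacter contracts $u$ to $1$. So Theorem~\ref{thm:conj}(i) does not extend to fields with $[k:k^p]=p^2$.
\end{ex}

\begin{thebibliography}{99}

\bibitem{AHH} J.~Alper, J.~Heinloth, D.~Halpern-Leistner, \emph{Cartan--Iwahori--Matsumoto decompositions for reductive groups}, Pure Appl.\ Math.\ Q.\ \textbf{17} (2021).

\bibitem{BHMR} M.~Bate, S.~Herpel, B.~Martin, G.~R\"ohrle, \emph{Cocharacter-closure and the rational Hilbert--Mumford Theorem}, Math.\ Z.\ \textbf{287} (2017), 39--72; arXiv:1411.7849.

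\bibitem{BMR} M.~Bate, B.~Martin, G.~R\"ohrle, \emph{Complete reducibility and separable field extensions}, C.~R.\ Math.\ Acad.\ Sci.\ Paris \textbf{348} (2010), 495--497.

\bibitem{BMRT} M.~Bate, B.~Martin, G.~R\"ohrle, R.~Tange, \emph{Closed orbits and uniform $S$-instability in geometric invariant theory}, Trans.\ Amer.\ Math.\ Soc.\ \textbf{365} (2013), 3643--3673.

\bibitem{borel} A.~Borel, \emph{Linear algebraic groups}, 2nd ed., Springer, 1991.

\bibitem{BS} A.~Borel, T.~A.~Springer, \emph{Rationality properties of linear algebraic groups II}, T\^ohoku Math.\ J.\ \textbf{20} (1968), 443--497.

\bibitem{bremigan} R.~J.~Bremigan, \emph{Quotients for algebraic group actions over non-algebraically closed fields}, J.\ Reine Angew.\ Math.\ \textbf{453} (1994), 21--47.

\bibitem{BT} F.~Bruhat, J.~Tits, \emph{Groupes r\'eductifs sur un corps local I}, Publ.\ Math.\ IH\'ES \textbf{41} (1972), 5--251.

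\bibitem{gille} P.~Gille, \emph{Unipotent subgroups of reductive groups in characteristic $p>0$}, Duke Math.\ J.\ \textbf{114} (2002), 307--328.

\bibitem{greenberg} M.~J.~Greenberg, \emph{Rational points in Henselian discrete valuation rings}, Publ.\ Math.\ IH\'ES \textbf{31} (1966), 59--64.

\bibitem{HHH} F.~Hebestreit, M.~Hoff, W.~Hoffmann, \emph{Jordan--Chevalley decompositions over imperfect fields}, arXiv:2604.08740.

\bibitem{hesselink} W.~H.~Hesselink, \emph{Uniform instability in reductive groups}, J.\ Reine Angew.\ Math.\ \textbf{303/304} (1978), 74--96.

\bibitem{kempf} G.~R.~Kempf, \emph{Instability in invariant theory}, Ann.\ of Math.\ \textbf{108} (1978), 299--316.

\bibitem{LL} J.-P.~Labesse, B.~Lemaire, \emph{La formule des traces tordue pour les corps de fonctions}, preprint, 2021.

\bibitem{lang} S.~Lang, \emph{On quasi algebraic closure}, Ann.\ of Math.\ \textbf{55} (1952), 373--390.

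\bibitem{matsumura} H.~Matsumura, \emph{Commutative ring theory}, Cambridge University Press, 1986.

\bibitem{mumford} D.~Mumford, J.~Fogarty, F.~Kirwan, \emph{Geometric invariant theory}, 3rd ed., Springer, 1994.

\bibitem{parreau} A.~Parreau, \emph{Espaces de repr\'esentations compl\`etement r\'eductibles}, J.\ London Math.\ Soc.\ \textbf{83} (2011), 545--562.

\bibitem{richardson} R.~W.~Richardson, \emph{Affine coset spaces of reductive algebraic groups}, Bull.\ London Math.\ Soc.\ \textbf{9} (1977), 38--41.

\bibitem{shram} V.~Shram, \emph{Cocompactness in $p$-adic period domains}, arXiv:2611.40733.

\bibitem{steinberg} R.~Steinberg, \emph{Regular elements of semisimple algebraic groups}, Publ.\ Math.\ IH\'ES \textbf{25} (1965), 49--80.

\bibitem{steinberg2} R.~Steinberg, \emph{Endomorphisms of linear algebraic groups}, Mem.\ Amer.\ Math.\ Soc.\ \textbf{80} (1968).

\end{thebibliography}

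\end{document}
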